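\documentclass[10pt]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}\newcommand{\V}{\mathbb V}\newcommand{\g}{\mathfrak g}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IH}{\mathit{IH}}\newcommand{\cusp}{\mathrm{cusp}}\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Gf}{G(\mathbf A_\fin)}\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\ab}{|\cdot|}
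\newcommand{\sP}{\mathsf P}\newcommand{\sQ}{\mathsf Q}\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}\newcommand{\sE}{\mathsf E}

\title[Extensions in the cohomology of Siegel threefolds]{Extensions in the cohomology of local systems on Siegel modular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen computed the cohomology of every symplectic local system on $\A_2$ up to semisimplification. We remove the semisimplification, and we allow any level structure. As a Galois representation and as a rational mixed Hodge structure, the cohomology is a direct sum of irreducible pure pieces and copies of rank three extensions $E_f$. There is one $E_f$ for each elliptic newform of weight at least four, trivial character and root number $-1$; it is the extension considered by Harder. We prove that, as a mixed Hodge structure, $E_f$ is the extension defined by a Heegner cycle. Nothing is assumed about the order of vanishing of $L(f,s)$.
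\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a local system on a modular curve is built from cusp forms and Eisenstein series. By the theorem of Manin and Drinfeld, Hecke operators separate the two parts. In genus one, therefore, a list of the irreducible constituents of the cohomology is already a description of the cohomology itself.

In genus two the constituents are known in level one. Petersen \cite{Pe} determined the semisimplification of $H^n_c(\A_2,\V_{a,b})$ for all $n$ and all highest weights $a\ge b\ge0$, using Harder's computation \cite{Ha2} of the Eisenstein part. But the Manin--Drinfeld argument can now fail, because a Saito--Kurokawa lift has the Hecke eigenvalues of an Eisenstein series. The resulting extension of the motive of an elliptic cusp form by a Tate motive was studied in \cite{Ha1}, where it is conjectured to be nontrivial; see \cite[Remark 2.3]{Pe}.

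This article strengthens Petersen's theorem in three ways. We allow every level. We show that Harder's extensions are the only obstruction to semisimplicity. Finally, and this is the main point, we compute them as rational mixed Hodge structures: \emph{the class of Harder's extension is the Abel--Jacobi image of a Heegner cycle}. This determines the mixed Hodge structure on the cohomology of every $\V_{a,b}$ on every Siegel modular threefold in terms of its pure constituents.

Much is known about the constituents in higher level. Boundary and Eisenstein cohomology are treated in \cite{Sch1,Sch2,Ha1,GG}, and constant coefficients in \cite{We1,OS}. Our list of constituents is assembled by the same methods. In higher genus, Ta\"ibi \cite{Tai} has computed the Euler characteristics in level one, which do not see extensions. Eisenstein extensions have been studied for Hilbert modular surfaces in \cite{Cas} and for Picard modular surfaces in \cite{BC}. I know of no earlier identification of Harder's extension with a Heegner class.

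The idea of the proof is as follows. As in \cite{Ha1}, the extension class is given by the periods of an Eisenstein series over compact $3$-cycles, taken modulo $\Q$. A Siegel threefold contains Bianchi manifolds, which are non-algebraic special cycles in the sense of \cite{Oda,KM}. They are not compact, and we close them up in the Borel--Serre boundary, a device borrowed from Funke and Millson \cite{FM}. The Eisenstein series turns out to vanish identically on each Bianchi manifold, so the whole period comes from the cap. The relevant boundary face fibres over a modular curve, and the ends of the Bianchi manifolds lie exactly over the Heegner points. The integral over the cap is then the Abel--Jacobi integral of the Heegner cycle.

Section 2 states the results, including what they say for $\A_2$. Section 3 collects the theorems that we quote. The splitting of the cohomology is proved in Section 4, and the remaining extension is computed in Section 5.

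\section{Statement of results}

Let $G=\GSp(4)$, with multiplier $\nu$. For a compact open subgroup $K\subset\Gf$ let $S_K$ be the Siegel modular threefold over $\Q$ of level $K$, a stack if $K$ is not neat. The standard representation of $G$ corresponds to the first homology of the universal abelian surface, and likewise for $\GL(2)$. For $a\ge b\ge0$ let $\V_{a,b}$ be the local system of highest weight $(a,b)$, normalized to be pure of weight $a+b$, and let $V$ be the corresponding representation of $G$. Put
$$H^n_c=\varinjlim_K H^n_c(S_K,\V_{a,b}),$$
with coefficients in $\overline\Q_\ell\cong\C$ unless we say otherwise. Its $K$-invariants are the cohomology of $S_K$. Define similarly $H^n$, the cuspidal cohomology $H^n_\cusp$, and the intersection cohomology $\IH^n$ of the minimal compactification. The last two are known, and are recalled in Section 3. We twist the action of $\Gf$ by a power of $|\nu|$ so that the centre acts unitarily.

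The letters $\chi,\chi_i,\sigma$ denote Dirichlet characters, viewed as Hecke characters, and $\chi(-1)$ is the parity of $\chi$. Let $[\chi]$ be the Galois character on the line spanned by $\chi\circ\nu$ in $\varinjlim H^0(S_K,\overline\Q_\ell)$. Let $\mathcal C_m$ be the set of unitary cuspidal representations of $\GL(2)$ generated by newforms of weight $m$, of any level and character. For $\pi\in\mathcal C_m$ let $\omega_\pi$ be the central character, and let $\rho_\pi$ be the Galois representation that accompanies $\pi$ in the inner cohomology of $\Sym^{m-2}$ on modular curves. All $L$-functions have centre $\frac12$.

Let $P$, $Q$, $B$ be the Siegel, Klingen and Borel subgroups. In the notation of \cite{RS} for normalized induction, define representations of $\Gf$ by
\begin{gather*}
I_P(\pi,\sigma,s)=\pi\ab^{-s}\rtimes\sigma\ab^{s},\qquad I_Q(\chi,\pi,s)=\chi\ab^{-s}\rtimes\pi\ab^{s/2},\\
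I_B(\chi_1,\chi_2,\sigma)=\chi_1\ab^{-a-2}\times\chi_2\ab^{-b-1}\rtimes\sigma\ab^{(a+b+3)/2}.
\end{gather*}
For $\pi\in\mathcal C_m$ and $s>0$, the first two have a unique irreducible subrepresentation, by the Langlands classification. That of $I_P(\pi,\sigma,\frac12)$ is denoted $J(\pi,\sigma)$. The representation $I_B$ contains $I_P(\chi_1\circ\det,\sigma,a+\frac32)$ if $a=b$ and $\chi_1=\chi_2$. It contains $I_Q(\chi_1,\sigma\circ\det,a+2)$ if $b=0$ and $\chi_2=1$. Let $\overline I_B$ be its quotient by those of the two that are present. We set
\begin{align*}
\sP^0&=\textstyle\bigoplus I_P(\pi,\sigma,\frac{a+b+3}2)\otimes[\sigma\omega_\pi],&&\pi\in\mathcal C_{a-b+2},\\
\sP^1&=\textstyle\bigoplus I_P(\pi,\sigma,\frac{a-b+1}2)\otimes[\sigma\omega_\pi](-b-1),&&\pi\in\mathcal C_{a+b+4},\\
\sQ^0&=\textstyle\bigoplus I_Q(\chi,\pi,a+2)\otimes\rho_{\pi\otimes\chi},&&\pi\in\mathcal C_{b+2},\ \chi(-1)=(-1)^a,\\
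\sQ^1&=\textstyle\bigoplus I_Q(\chi,\pi,b+1)\otimes\rho_{\pi\otimes\chi},&&\pi\in\mathcal C_{a+3},\ \chi(-1)=(-1)^{b+1},\\
\sB&=\textstyle\bigoplus \overline I_B(\chi_1,\chi_2,\sigma)\otimes[\sigma\chi_1\chi_2],&&\chi_1(-1)=(-1)^a,\ \chi_2(-1)=(-1)^b,\\
\sT_P&=\textstyle\bigoplus I_P(\chi\circ\det,\sigma,a+\frac32)\otimes[\sigma\chi^2],&&\chi(-1)=(-1)^{a+1},\\
\sT_Q&=\textstyle\bigoplus I_Q(\chi,\sigma\circ\det,a+2)\otimes[\sigma\chi](-1),&&\chi(-1)=(-1)^a,
\end{align*}
except that $\sT_P=0$ if $a\neq b$ and $\sT_Q=0$ if $b\ne0$. Each sum runs over all data satisfying the conditions on its right, with $\sigma$ arbitrary. Finally we define three quotients, by changing the following summands only.
\begin{itemize}
\item $\overline\sP{}^1$: divide $I_P$ by $J(\pi,\sigma)$ when $a=b$, $\omega_\pi=1$ and $L(\pi,\frac12)\neq0$.
\item $\overline\sQ{}^1$: divide $I_Q$ by its irreducible subrepresentation when $b=0$ and $\pi\cong\pi\otimes\chi$.
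\item $\overline\sT_Q$: divide $I_Q$ by the line $\sigma\circ\nu$ when $a=b=0$ and $\chi=1$.
\end{itemize}
Let $\mathcal C_m^-\subset\mathcal C_m$ consist of the $\pi$ with $\omega_\pi=1$ and $\varepsilon(\pi,\frac12)=-1$.

\begin{thm}\label{galois}
Let $a\ge b\ge0$. As representations of $\Gf\times\mathrm{Gal}(\overline\Q/\Q)$, without semisimplification:
\begin{enumerate}
\item $H^n_c=0$ for $n\notin\{2,3,4,6\}$, and $H^n_c=\IH^n$ for $n=4,6$.
\item $H^2_c=H^2_\cusp\oplus\sP^0\oplus\sQ^0\oplus\sB$.
\item $H^3_c=\sE\oplus\overline\sQ{}^1\oplus\sT_P\oplus\overline\sT_Q$, where $0\to\overline\sP{}^1\to\sE\to H^3_\cusp\to0$ is exact. This sequence splits if $a\neq b$.
\item Let $a=b$. For $\pi\in\mathcal C^-_{2a+4}$, the space $E_\pi=\Hom_{\Gf}(J(\pi,1),H^3_c)$ is an extension
$$0\to\overline\Q_\ell(-a-1)\to E_\pi\to\rho_\pi\to0 .$$
The representation $\sE$ is the direct sum of the amalgamated sums
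$$\frac{I_P(\pi,\sigma,\frac12)(-a-1)\ \oplus\ J(\pi,\sigma)\otimes E_\pi}{J(\pi,\sigma)(-a-1)}\otimes[\sigma],\qquad\pi\in\mathcal C^-_{2a+4},\ \sigma\text{ arbitrary},$$
and of the remaining summands of $\overline\sP{}^1$ and $H^3_\cusp$.
\item For every $K$, the Galois representation $H^n_c(S_K,\V_{a,b})$ is semisimple unless $n=3$ and $a=b$. In that case it is the direct sum of a semisimple representation and $\dim J(\pi,\sigma)^K$ copies of each $E_\pi\otimes[\sigma]$.
\end{enumerate}
\end{thm}

We turn to rational Betti cohomology. Let $a=b$ and $k=a+2$. Let $f$ be a newform of weight $2k$ for $\Gamma_0(N)$ with root number $-1$, with coefficient field $\Q_f$ and automorphic representation $\pi(f)$. The sum of the conjugates of $J(\pi(f),1)$ occurs once in $\sP^1$. It therefore has a $\Q$-form $J_f$, with endomorphism ring $\Q_f$. We put
$$E_f=\Hom_{\Gf}\big(J_f,\ \varinjlim H^3_c(S_K(\C),\V_{a,a})\big).$$
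This is a rational mixed Hodge structure of rank three over $\Q_f$.

Let $\mathbb W$ be the dual of the local system of polynomials of degree at most $2k-2$ on $Y_0(N)$. It is a variation of Hodge structure of weight zero. Let $M_f\subset H^1_!(Y_0(N),\mathbb W)$ be the part belonging to $f$ and its conjugates; it has weight one and rank two over $\Q_f$. For a cusp form $g$ of weight $2k$, let $\omega_g$ be the $\mathbb W$-valued form that sends a polynomial $R$ to $g(z)R(z)\,dz$. We identify each $\eta\in M_f$ with its unique representative of the shape $\omega_g+\overline\omega_g$.

If $0\to\Q_f\to E\to M_f\to0$ is an extension of mixed Hodge structures with $\Q_f$-action, then $E_\C=(\Q_f\otimes\C)\oplus\Fil^1\oplus\overline{\Fil}{}^1$. Projection to the first summand, followed by the trace, gives a class
$$[E]\in\Hom(M_f,\R/\Q)=\mathrm{Ext}^1_{\mathrm{MHS}}(M_f,\Q),$$
which determines the extension \cite{Car}. This group is a $\Q_f$-vector space.

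Let $D<0$ and $r\in\Z/2N$ satisfy $D\equiv r^2\bmod 4N$. Consider the integral polynomials $w=w_2z^2+w_1z+w_0$ of discriminant $D$ with $w_2>0$, $N\mid w_2$ and $w_1\equiv r\bmod 2N$. Let $z_w$ be the root of $w$ in the upper half plane $\mathfrak H$, and let $m_w$ be the order of its stabilizer in $\Gamma_0(N)/\pm1$. Summing over $\Gamma_0(N)$-classes, put
$$\mathcal Z_{D,r}=\sum_w\frac1{m_w}\,z_w\otimes w^{k-1}.$$
Since $k>1$, this $0$-cycle is the boundary of a rational chain $C$ with polynomial coefficients. The \emph{Heegner class} is
$$h_{D,r}\in\Hom(M_f,\R/\Q),\qquad h_{D,r}(\eta)=\int_C\eta .$$
Up to normalization, it is the $f$-component of the complex Abel--Jacobi image of the Heegner cycle on the Kuga--Sato variety; see \cite{Hop,Li}. Finally, let $c(D,r)\in\Q_f$ be the Fourier coefficients of the Jacobi form of weight $k+1$ and index $N$ attached to $f$ (see \S\ref{jacobi}). They are not all zero.

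\begin{thm}\label{hodge}\leavevmode
\begin{enumerate}
\item For every $K$, the rational mixed Hodge structure $H^n_c(S_K(\C),\V_{a,b})$ is a direct sum of pure Hodge structures, unless $n=3$ and $a=b$. In that case it is a direct sum of pure Hodge structures and $\sum_\sigma\dim J(\pi(f),\sigma)^K$ copies of $E_f$, for each Galois orbit of newforms $f$ as above.
\item There is an exact sequence $0\to\Q_f\to E_f(a+1)\to M_f\to0$ of mixed Hodge structures with $\Q_f$-action whose class $[E_f]$ satisfies
$$h_{D,r}=c(D,r)\,[E_f]\qquad\text{for all }(D,r).$$
In particular $E_f(a+1)$ is isomorphic to the extension defined by $h_{D,r}$ whenever $c(D,r)\neq0$.
\end{enumerate}
\end{thm}

\begin{rem}
Two things are not proved here. First, we do not show that any $h_{D,r}$ is nonzero. Theorem \ref{hodge} shows that Harder's conjecture for $f$, in the Hodge realization, is \emph{equivalent} to the nonvanishing of some Heegner class of $f$. Second, the comparison uses non-algebraic cycles. So we do not identify the Galois extension $E_\pi$ with the $\ell$-adic Heegner class, although that is the natural expectation.
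\end{rem}

\begin{rem}
Theorem \ref{hodge} implies that the $h_{D,r}$ lie on a line, with positions $c(D,r)$. This higher weight form of the theorem of Gross, Kohnen and Zagier \cite{GKZ} was conjectured, in a finer integral form, by Hopkins \cite{Hop}. Modularity theorems for Heegner cycles and their Abel--Jacobi images are in \cite{Ze,Qiu,Du}. We do not use them, and we do not claim this consequence as new.
\end{rem}

\subsection{Application to $\A_2$}
In level one all the Dirichlet characters are trivial, and each induced representation built from level one data has a single line of invariants. The constituents in Theorem \ref{galois} are then those of \cite[Theorem 2.1]{Pe}. As in that paper, let $\mathsf S_m$ be the part of the cohomology of $\A_1$ attached to cusp forms of weight $m$. Let $\mathsf S^{\mathrm{gen}}_{0,m}$ be the part of the cohomology of $\A_2$ attached to scalar Siegel cusp forms of weight $m$ that are not Saito--Kurokawa lifts.

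\begin{cor}
The formulas of \cite[Theorem 2.1]{Pe} for the Galois representations $H^n_c(\A_2,\V_{a,b})$ hold without semisimplification, and the mixed Hodge structures are semisimple, unless $n=3$ and $a=b$ is odd. In that case, as a rational mixed Hodge structure,
$$H^3_c(\A_2,\V_{a,a})=\mathsf S^{\mathrm{gen}}_{0,a+3}\oplus\mathsf S_{a+3}\oplus\Q\oplus\bigoplus_fE_f .$$
Here $f$ runs over the Galois orbits of normalized cusp eigenforms of weight $2a+4$ for $\SL(2,\Z)$, and $E_f(a+1)$ is the Heegner extension of Theorem \ref{hodge}.
\end{cor}

\begin{ex}
The first case is $a=7$ and $f=\Delta E_6$, where $H^3_c(\A_2,\V_{7,7})=\Q\oplus E_f$. Here $c(-4,0)\ne0$ and $\mathcal Z_{-4,0}=\frac12\,i\otimes(z^2+1)^8$. Rational classes in $M_f$ have rational integrals over modular symbols. Hence this mixed Hodge structure splits if and only if
$$\int_1^\infty f(iy)(y^2-1)^8\,dy\ \in\ \Q\cdot\int_0^\infty f(iy)\,dy .$$
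\end{ex}

\section{R\'esum\'e of known results}

\subsection{The discrete spectrum}\label{discrete}
We use Arthur's classification for $\GSp(4)$ \cite{Ar,GT}, together with the determination of the Galois action in \cite{Tay,We2,We3}. For the Saito--Kurokawa type see also \cite{PS,Schm}. One has $\IH^n=\bigoplus\Pi_\fin\otimes H^n(\Pi_\fin)$, summed over the finite parts of discrete automorphic representations. The nonzero terms are of five types.
\begin{enumerate}
\item \emph{General type.} Only $H^3$ occurs. It has dimension four, is pure of weight $a+b+3$, and has Hodge--Tate weights $0$, $b+1$, $a+2$, $a+b+3$.
\item \emph{Yoshida type.} Only $H^3$ occurs. It is $\rho_\pi$ with $\pi\in\mathcal C_{a+b+4}$, or $\rho_\pi(-b-1)$ with $\pi\in\mathcal C_{a-b+2}$.
\item \emph{Saito--Kurokawa type}, for $a=b$. These are indexed by $\pi\in\mathcal C_{2a+4}$ with $\omega_\pi=1$, a character $\sigma$, and a set $\Sigma$ of primes at which $\pi$ is square integrable. The component at $p$ is $J(\pi,\sigma)_p$ for $p\notin\Sigma$, and is tempered and non-generic for $p\in\Sigma$. If $(-1)^{\#\Sigma}=-\varepsilon(\pi,\frac12)$, the contribution is $H^3=\rho_\pi\otimes[\sigma]$, of Hodge types $(2a+3,0)$ and $(0,2a+3)$. Otherwise it is $H^2=[\sigma](-a-1)$ and $H^4=[\sigma](-a-2)$.
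\item \emph{Soudry type}, for $b=0$. Here $H^2=\rho_\pi$ and $H^4=\rho_\pi(-1)$, where $\pi\in\mathcal C_{a+3}$ has complex multiplication.
\item \emph{Characters}, for $a=b=0$. Each contributes a line in degrees $0,2,4,6$.
\end{enumerate}
Types (1) and (2) are tempered at almost all primes \cite{We3}. In type (3), the quotient $I_P(\pi,\sigma,\frac12)_p/J(\pi,\sigma)_p$ is irreducible and generic \cite[\S5.5]{RS}. The archimedean analogue $J(\pi,\sigma)_\infty$ is unitary, with $(\g,K_\infty)$-cohomology in degrees $2$ and $4$ only.

By \cite[\S7]{Kim}, the residual representations in this list are the characters, the $J(\pi,\sigma)$ with $\omega_\pi=1$ and $L(\pi,\frac12)\neq0$, and the irreducible subrepresentations of $I_Q(\chi,\pi,1)$ with $\chi\ne1$ and $\pi\cong\pi\otimes\chi$. In the last case $\chi$ is odd. These are the representations removed in defining $\overline\sT_Q$, $\overline\sP{}^1$ and $\overline\sQ{}^1$. None contributes to degree three.

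Cusp forms are rapidly decreasing, and this gives a $\Gf$-equivariant map $H^n_\cusp\to H^n_c$ whose composite with $H^n_c\to H^n$ is injective \cite{Bo}. In this way holomorphic cusp forms give the last step of the Hodge filtration of $H^3_c$; see \cite[Theorem VI.5.5]{FC} and \cite{Harr}.

\subsection{The boundary}\label{boundary}
General references are \cite{Sch1,Ha1}. The Borel--Serre boundary is a union of two closed faces $e_P$ and $e_Q$, which meet in $e_B$. For $R=P,Q$, the face $e_R$ fibres over a union of modular curves, regarded as topological spaces, with fibre cohomology $H^\bullet(\mathfrak n_R,V)$. By Kostant's theorem, the restrictions of $H^q(\mathfrak n_R,V)$ to $\SL(2)$ for $q=0,1,2$ are
\begin{equation}\label{kostant}
P:\ \Sym^{a-b},\ \Sym^{a+b+2},\ \Sym^{a+b+2};\qquad Q:\ \Sym^{b},\ \Sym^{a+1},\ \Sym^{a+1}.
\end{equation}
For $q=0,1$ their highest weights, shifted by $(2,1)$, are $(a+2,b+1)$, $(a+2,-b-1)$ for $P$ and $(a+2,b+1)$, $(b+1,a+2)$ for $Q$. The restriction of an automorphic differential form to $e_R$ is represented by its constant term along $R$.

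The boundary of the minimal compactification consists of points $\partial_0$ and modular curves $\partial_1$, lying under $e_P$ and $e_Q\setminus e_B$. Let $j$ be the inclusion of $S_K$. We use the following theorem of Pink \cite{Pi}, and its Hodge analogue \cite{BuW}. On $\partial_1$, the sheaf $R^qj_*\V_{a,b}$ is attached to the representation $H^q(\mathfrak n_Q,V)$ of $\GL(2)=\{\mathrm{diag}(\det g,g,1)\}$. On $\partial_0$, the Galois group acts on the cohomology of $Rj_*\V_{a,b}$ through the reciprocity law of the torus $\{\mathrm{diag}(t,t,1,1)\}$.

\subsection{Jacobi forms}\label{jacobi}
Let $f$ be as in Theorem \ref{hodge}. By \cite{SZ} there is a Jacobi cusp form $\phi=\sum c(D,r)q^{(r^2-D)/4N}\zeta^r$ of weight $k+1$ and index $N$, unique up to a scalar, with the Hecke eigenvalues of $f$ away from $N$. We scale it to have coefficients in $\Q_f$. Its conjugates then correspond to those of $f$. For $D$ fundamental and prime to $N$, \cite[II.3--4]{GKZ} gives
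\begin{gather}
\sum_{m\ge1}\frac{c(m^2D,mr)}{m^{k+1}}=c(D,r)\frac{L(f,\frac32)}{L(\chi_D,2)},\label{shimura}\\
\frac{c(D,r)^2}{\langle\phi,\phi\rangle}=\frac{(k-1)!\,|D|^{k-1/2}}{2^{2k-1}\pi^kN^{k-1}}\cdot\frac{L(f\otimes\chi_D,\frac12)}{\langle f,f\rangle}.\label{wald}
\end{gather}
The first series converges absolutely. By \cite{BFH}, there is such a pair $(D,r)$ for which \eqref{wald} is nonzero.

The Gritsenko lift $F$ of $\phi$ is a nonzero cusp form of weight $k+1$ for the paramodular group $K(N)$. The lifting is compatible with Hecke operators away from $N$, and $F$ has the eigenvalues of $J(\pi(f),1)$ \cite{Gr}. The $K(N)$-invariants of $I_P(\pi(f),1,\frac12)$ form a line, which lies in $J(\pi(f),1)$ \cite[\S\S5.2, 5.5]{RS}. Tempered non-generic representations have no paramodular vectors \cite[\S7.5]{RS}.

\section{The case of arbitrary level}

\subsection{Exponents}
Suppose a representation of $\Gf$ has a Satake parameter at almost every $p$, whose eigenvalues in the five-dimensional representation have absolute values $p^{\pm e_1},p^{\pm e_2},1$ with $e_1\ge e_2\ge0$. We call $(e_1,e_2)$ its \emph{exponent}. By Deligne's bound the exponents are as follows:
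$$\begin{array}{c|c|c|c|c}
\sP^0&\sP^1&\sQ^0&\sQ^1&\sB,\ \sT_P,\ \sT_Q\\\hline
\frac{a+b+3}2(1,1)&\frac{a-b+1}2(1,1)&(a+2,0)&(b+1,0)&(a+2,b+1)
\end{array}$$
Types (1) and (2) of \S\ref{discrete} have exponent $(0,0)$, type (3) has $(\frac12,\frac12)$, and type (4) has $(1,0)$.

The terms $\sT_P$ and $\sT_Q$ are both nonzero only for $a=b=0$. They are then distinguished at primes $p\equiv-1$ modulo the level. The eigenvalue of absolute value $p$ is $-p$ on $\sT_P$, since $\chi$ is odd there, and it is $p$ on $\sT_Q$.

Any extension between two pieces distinguished in one of these ways is split by the generalized eigenspaces of the unramified Hecke operators. The splitting is canonical. It therefore respects the actions of $\Gf$ and of the Galois group, the rational structure and the mixed Hodge structure.

\subsection{Low degrees}
Let $H^n_\partial$ be the cohomology of the boundary, in the limit over $K$.

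\begin{prop}\label{bdry}
We have $H^1_\partial=\sP^0\oplus\sQ^0\oplus\sB$ and $H^2_\partial=\sP^1\oplus\sQ^1\oplus\sT_P\oplus\sT_Q$.
\end{prop}

\begin{proof}
Apply Mayer--Vietoris to $e_P\cup e_Q$. The space $H^0(e_B)$ is the sum of the $I_B(\chi_1,\chi_2,\sigma)$ with the stated parities. The space $H^0(e_P)$ is nonzero only if $a=b$, and $H^0(e_Q)$ only if $b=0$. The quotient of $H^0(e_B)$ by their images is $\sB$.

Let $n=1,2$. By \eqref{kostant}, $H^n(e_R)$ is $H^1$ of the base curves with coefficients in $H^{n-1}(\mathfrak n_R,V)$. The space $H^n(e_B)$ has two summands, one for each Weyl group element of length $n$. One is $H^1$ of the boundary circles of the base of $e_P$, with these coefficients. The other is the same for $e_Q$. Hence the map
$$H^n(e_P)\oplus H^n(e_Q)\to H^n(e_B)$$
is the direct sum of two restriction maps from curves to their boundaries.

Its kernel is the inner cohomology of the curves. By Eichler--Shimura and the highest weights in \S\ref{boundary}, this is $\sP^{n-1}\oplus\sQ^{n-1}$. Note here that $K_\infty$ meets the Levi factor of $P$ in $\mathrm O(2)$, modulo the centre, so each $\pi$ occurs once. For $Q$ it meets the Levi factor in $\{\pm1\}\times\SO(2)$, which gives the parity condition on $\chi$.

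For $n=1$, the cokernel is $H^2_c$ of the curves with coefficients in $H^0(\mathfrak n_R,V)$. It is nonzero only if these coefficients are one-dimensional, and it equals $\sT_P\oplus\sT_Q$. The parity in $\sT_P$ is shifted by one because $\mathrm O(2)$ reverses orientation.

So $H^1_\partial$ and $H^2_\partial$ have the stated graded pieces as $\Gf$-modules, and the exponents split them. To find the Galois action, use the exact sequence
$$\cdots\to H^n_c(\partial_1,Rj_*\V_{a,b})\to H^n_\partial\to H^n(\partial_0,Rj_*\V_{a,b})\to\cdots.$$
The summands $\sP^q$ inject into the right-hand term. The others come from the left-hand term. Namely, $\sQ^q$ is the inner part of $H^1_c(\partial_1,R^qj_*\V_{a,b})$, while $\sB$ and $\sT_P$ are quotients of its Eisenstein part for $q=0$ and $q=1$, and $\sT_Q=H^2_c(\partial_1,j_*\V_{a,b})$. Pink's theorem, applied to $S_K$ and to $\partial_1$, now gives the Galois representations in the definitions. In the same way each piece is a pure Hodge structure.
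\end{proof}

For constant coefficients the next statement goes back to \cite{We1}.

\begin{prop}\label{low}
The map $\IH^n\to H^n$ is an isomorphism for $n\le2$.
\end{prop}

\begin{proof}
Take $K$ neat and put $U=S_K\cup\partial_1$. The intersection complex is $\tau_{\le1}Rj_*\V_{a,b}$ on $U$. It is extended over $\partial_0$ by a derived direct image followed by $\tau_{\le2}$. So $\IH^n=H^n(U,\tau_{\le1}Rj_*\V_{a,b})$ for $n\le2$. The complex $\tau_{\ge2}Rj_*\V_{a,b}$ on $U$ has no hypercohomology below degree two. In degree two it has $H^0(\partial_1,R^2j_*\V_{a,b})$, which vanishes because $\Sym^{a+1}$ has no invariants.
\end{proof}

Thus $H^1=0$ and $H^2=H^2_\cusp\oplus H^2_{\mathrm{res}}$, where the second summand comes from the residual spectrum. The following is related to the general results of \cite{RoS}. We give a direct proof.

\begin{prop}\label{res}
The map $H^2_{\mathrm{res}}\to H^2_\partial$ is injective, with cokernel $\overline\sP{}^1\oplus\overline\sQ{}^1\oplus\sT_P\oplus\overline\sT_Q$.
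\end{prop}

\begin{proof}
The residual representations have pairwise non-isomorphic finite parts, so we may treat them one at a time. Suppose $\Pi$ comes from $R=P$ or $Q$. The constant term embeds $\Pi$ in the induced representation $\mathcal I$ of $G(\mathbf A)$ whose finite part is $I_P(\pi,\sigma,\frac12)$ or $I_Q(\chi,\pi,1)$. The space $H^2(\g,K_\infty;\mathcal I\otimes V)$ is the corresponding summand of $\sP^1$ or $\sQ^1$ \cite[III.3.3]{BW}. For injectivity it suffices that $(\mathcal I/\Pi)\otimes V$ have no $1$-cochains. So it suffices that $\Hom_{K_\infty}(\mathfrak p\otimes V^\vee,\mathcal I)=0$, where $\mathfrak p$ is the complexified tangent space of the Siegel half space.

The weights $(n_1,n_2)$ of $\mathrm U(1)^2\subset\mathrm U(2)$ on $\mathfrak p\otimes V^\vee$ satisfy $|n_1-n_2|\le a+b+2$ and $|n_2|\le a+2$. The circle $\SO(2)$ in the Levi factor acts with weights $n_1-n_2$ for $P$ and $n_2$ for $Q$. Its weights on $\pi_\infty$ have absolute value at least $a+b+4$ and $a+3$, respectively. Frobenius reciprocity gives the vanishing. By the dimensions in \S\ref{discrete}, the image is the whole of the subrepresentation that is removed in $\overline\sP{}^1$ or $\overline\sQ{}^1$.

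Now let $\Pi=\sigma\circ\nu$. After twisting we may take $\sigma=1$, and then its class is the Hodge class $\lambda_1$. Suppose $\lambda_1$ came from $\alpha\in H^2_c$. By Proposition \ref{low}, $\int\alpha\cup\lambda_1^2$ would be the integral of the invariant volume form, which is nonzero. But $\lambda_1^2=0$, as $H^4(\A_2,\Q)=0$. So $\lambda_1$ restricts to a nonzero invariant vector of $H^2_\partial$. The only invariant line is the one in $I_Q(1,1,2)$.
\end{proof}

\subsection{The splitting}

\begin{prop}\label{ss}
The Galois representations $H^n(\Pi_\fin)$ are semisimple.
\end{prop}

\begin{proof}
Each $\rho_\pi$ is irreducible, so only $H=H^3(\Pi_\fin)$ of general type needs an argument. Let $H'$ be a proper nonzero subrepresentation. Its determinant is a Hodge--Tate character, hence a power of the cyclotomic character up to finite order. By purity, the Hodge--Tate weights of $H'$ have mean $\frac12(a+b+3)$. So they are $\{0,a+b+3\}$ or $\{b+1,a+2\}$.

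The contragredient of $\Pi_\fin$ is a twist of $\Pi_\fin$. Poincar\'e duality therefore gives $H\cong H^\vee\otimes[\chi](-a-b-3)$ for some $\chi$. Thus $H$ has a quotient with the same Hodge--Tate weights as $H'$. The kernel has the other two weights, so it is a complement to $H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois} and Theorem \ref{hodge}(1)]
The virtual cohomological dimension of $\mathrm{Sp}(4,\Z)$ is four, so $H^0_c=H^1_c=0$ by duality. The dual of Proposition \ref{low} gives the rest of Theorem \ref{galois}(1).

The image of $H^n_c\to H^n$ is $H^n_\cusp$ for $n=2$ by Proposition \ref{res}. The same holds for $n=3$, since the map factors through $\IH^3=H^3_\cusp$. We obtain exact sequences
$$0\to H^1_\partial\to H^2_c\to H^2_\cusp\to0,\qquad 0\to H^2_\partial/H^2_{\mathrm{res}}\to H^3_c\to H^3_\cusp\to0.$$
The exponents separate all the terms, except $\overline\sP{}^1$ and $H^3_\cusp$ when $a=b$. This proves (2) and (3).

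Let $a=b$. Write $H^3_\cusp=H'\oplus H''$, where $H'$ is the sum of the $J(\pi,\sigma)\otimes\rho_\pi\otimes[\sigma]$ with $\pi\in\mathcal C^-_{2a+4}$. Both summands are defined over $\Q$. We claim that
$$\Hom_{\Gf}(H'',\overline\sP{}^1)=0.$$
For types (1) and (2) this follows from the exponents. A Saito--Kurokawa representation with data $(\pi,\sigma,\Sigma)$ can only map to the summand of $\overline\sP{}^1$ with the same $(\pi,\sigma)$, by strong multiplicity one. If it occurs in $H''$, there is a prime $p\in\Sigma$. Its component at $p$ is tempered and non-generic, so it is not a subquotient of $I_P(\pi,\sigma,\frac12)_p$. This proves the claim.

Cusp forms give a $\Gf$-equivariant section of $\sE\to H^3_\cusp$. By the claim it is the only equivariant section over $H''$. So over $H''$ it commutes with the Galois action and is defined over $\Q$. It also agrees there with the equivariant section whose image is $\Fil^{a+2}\oplus\overline{\Fil}{}^{a+2}$, so it is a morphism of Hodge structures. Thus $H''$ splits off in both realizations.

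Over $H'$, the existence of the section shows that $\Hom_{\Gf}(J(\pi,\sigma),\sE)$ is an extension of $\rho_\pi\otimes[\sigma]$ by $[\sigma](-a-1)$. Cup product with $\sigma\circ\nu$ identifies it with $E_\pi\otimes[\sigma]$. So $\sE$ contains
$$\mathsf J=\bigoplus_{\pi,\sigma} J(\pi,\sigma)\otimes E_\pi\otimes[\sigma],$$
and $\sE=H''\oplus(\overline\sP{}^1+\mathsf J)$. This is (4). The same cup product identifies the rational form of $\mathsf J$ with
$$\bigoplus_f\big(J_f\otimes\varinjlim H^0(S_K(\C),\Q)\big)\otimes_{\Q_f}E_f.$$

Finally take $K$-invariants. All the graded pieces are pure, and they are semisimple by their definitions and Proposition \ref{ss}. In particular $\mathsf J^K\cap\overline\sP{}^1$ has a complement in $(\overline\sP{}^1)^K$. This gives Theorem \ref{galois}(5) and Theorem \ref{hodge}(1).
\end{proof}

\section{The case of the paramodular group}

It remains to prove Theorem \ref{hodge}(2). Fix $f$ of weight $2k=2a+4$ and level $N$, and put $\kappa=k+1=a+3$. We work on $S=S_{K(N)}(\C)$. It is an orbifold, so chains are counted with the usual weights.

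\subsection{An orthogonal model}
Let $W$ be the space of rational polynomials $w=w_2z^2+w_1z+w_0$, with the quadratic form $q(w)=(4w_0w_2-w_1^2)/4N$ of signature $(1,2)$. We write $(x,x)=2q(x)=|x|^2$. Then $\SO(W)=\mathrm{PGL}(2)$. The isotropic vector $v(z)\in W_\C$ defined by $(w,v(z))=w(z)$ lets us identify $\mathbb W$ with the span of the $(a+1)$st powers of isotropic vectors. With this identification $\omega_g=g(z)v(z)^{a+1}dz$.

Let $\Lambda_0$ be the lattice of integral $w$ with $N\mid w_2$ and $2N\mid w_1$. Its dual $\Lambda_0^\vee$ consists of the integral $w$ with $N\mid w_2$. Put $\Lambda=\Lambda_0\oplus\Z l\oplus\Z l'$, with $l,l'$ isotropic and $(l,l')=1$. Let $\Gamma$ be the subgroup of $\SO(\Lambda)$ of elements that lie in the identity component of $\SO(\Lambda_\R)$ and act trivially on $\Lambda^\vee/\Lambda$. It is the image of the paramodular group under $\mathrm{PGSp}(4)\cong\SO(\Lambda_\Q)$ \cite{GH}. So $S=\Gamma\backslash\mathfrak H_2$, where
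$$\mathfrak H_2=\{Z=X+iY\in W_\C:\ Y\text{ is a positive definite polynomial}\}.$$
The point $Z$ corresponds to the isotropic vector $\widetilde Z=Z+l'-q(Z)l$, and to the positive plane spanned by its real and imaginary parts.

The local system $\mathbb U=\V_{a,a}(a)$ comes from the representation $U\subset\Sym^a\Lambda_\Q$ spanned over $\C$ by $a$th powers of isotropic vectors. It is self-dual through $\langle x^a,y^a\rangle=(x,y)^a$. We also write $x^a$ for the projection of $x^a$ to $U$. Let $dX$ be a volume form giving $\Lambda_0$ covolume one, and let $dZ$ be its complexification. For $w\in\Lambda_0^\vee$ write $c(w)=c(w_1^2-4w_0w_2,w_1)$. The Gritsenko lift and its differential form are
$$F(Z)=\sum_{w\in\Lambda_0^\vee,\ w>0}\ \sum_{d\ge1}d^{\kappa-1}c(w)e^{2\pi id(w,Z)},\qquad\omega_F=F(Z)\widetilde Z^a\,dZ .$$

By Theorem \ref{galois} and the last paragraph of \S\ref{jacobi}, the generalized eigenspace of $F$ and its conjugates in $H^3_c(S,\mathbb U)$, for the Hecke operators away from $N$, is one copy of $E_f$. We call it the $f$-part, and we suppress Tate twists. By Poincar\'e duality we regard $E_f$ as a direct summand of $H_3(S,\mathbb U)$. Write
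$$0\to T\to E_f\to H\to0$$
for its weight filtration. Thus $T$ consists of the classes that come from the boundary.

We need two involutions. The isometry $\mathfrak c$ that is $1$ on $W$ and $-1$ on $l,l'$ acts on $\mathfrak H_2$ by $Z\mapsto-\overline Z$. The element $\iota=\mathrm{diag}(1,-1)$ acts on $W$ by $w(z)\mapsto-w(-z)$ and on $\mathfrak H$ by $z\mapsto-\overline z$. They act on $H$ and $M_f$ respectively, commute with the Hecke operators, and exchange the two Hodge types. So their eigenspaces $H^\pm$ and $M^\pm$ are lines over $\Q_f$.

\begin{prop}\label{minus}
The class $h_{D,r}$ vanishes on $M^-$.
\end{prop}

\begin{proof}
Let $W_N$ be the Fricke involution. The map $-\iota W_N$ sends $(w_2,w_1,w_0)$ to $(Nw_0,w_1,w_2/N)$, so it permutes the polynomials occurring in $\mathcal Z_{D,r}$. Hence $\iota W_N\mathcal Z_{D,r}=(-1)^{k-1}\mathcal Z_{D,r}$. Since the root number is $-1$, the involution $W_N$ acts on $M_f$ by $(-1)^{k-1}$. So $h_{D,r}$ is $\iota$-invariant.
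\end{proof}

\subsection{Eisenstein classes}
The stabilizer $\Gamma_P$ of $\Q l$ is generated by the translations by $\Lambda_0$, the group $\Gamma_0(N)$, and the element $\iota\mathfrak c$. The corresponding open Borel--Serre face has coordinates $(z,X)$, where $z\in\mathfrak H$ is the root of $Y$. It is a flat bundle of tori $W_\R/\Lambda_0$ over $Y_0(N)/\iota$.

For isotropic $v\in W_\C$ consider the $U$-valued $2$-form on the torus
$$\Omega(v^{a+1})=(v\lrcorner\, dX)\otimes\big(v-(v,X)l\big)^a .$$
It is closed because $(v,v)=0$. The map $\Omega$ extends linearly to the fibre of $\mathbb W$. It is rational, $\SO(W)$-equivariant and $\mathfrak c$-invariant. Formula \eqref{torus} below shows that it is nonzero in cohomology. By \eqref{kostant} it therefore identifies $\mathbb W$ with $H^2$ of the fibres.

For $\eta\in M^+$, applying $\Omega$ to the coefficients of $\eta$ gives a real closed $3$-form $\widetilde\eta$ on $\mathfrak H_2$. It is invariant under $\Gamma_P$ and $\mathfrak c$. Its class on the face is rational, and nonzero if $\eta\ne0$.

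\begin{prop}\label{eis}
The series $\sum_{\gamma\in\Gamma_P\backslash\Gamma}\gamma^*(|Y|^s\widetilde\eta)$, continued from $\mathrm{Re}\,s\gg0$, is holomorphic at $s=0$. Its value $\mathrm{Eis}(\eta)$ is a real, closed, $\mathfrak c$-invariant form whose class lies in the $f$-part of $H^3(S,\mathbb U_\R)$. Its constant term is $\widetilde\eta$ on the face of $l$ and zero on all other maximal faces.
\end{prop}

\begin{proof}
The dilation $Z\mapsto tZ$ multiplies $\widetilde\eta$ by $t^2$, and the square root of the modulus character of $P$ is $t^{3/2}$. So the coefficients of $|Y|^s\widetilde\eta$ are sections of $\pi'\ab^{s'}\rtimes\ab^{-s'}$, where $s'=s+\frac12$ and $\pi'$ runs over the conjugates of $\pi(f)$. These sections are supported on $P(\mathbf A)G(\R)K(N)$. The constant term along $Q$ vanishes. The constant term along $P$ is the section plus its image under the intertwining operator $M(s')$.

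Up to finitely many local operators, $M(s')$ is the partial Euler product of
$$\frac{L(\pi',s')\,\zeta(2s')}{L(\pi',s'+1)\,\zeta(2s'+1)}.$$
The local operators converge for $\mathrm{Re}\,s'>0$, since $\pi'$ is tempered. As $L(\pi',\frac12)=0$, the operator $M(s')$ is holomorphic at $\frac12$ on all sections, and so is the Eisenstein series. Evaluation there is thus a map of representations. It follows that $\mathrm{Eis}(\eta)$ is closed and has the stated Hecke eigenvalues. Reality and $\mathfrak c$-invariance are inherited from $\widetilde\eta$.

The archimedean component of the image of $M(\frac12)$ is the Langlands quotient $J(\pi',1)_\infty$. It is unitary and cohomological, so its $(\g,K_\infty)$-complex has zero differential \cite[II.3.1]{BW}. Having no cohomology in degree three, it has no $3$-cochains. Hence $M(\frac12)\widetilde\eta=0$.
\end{proof}

For $\xi\in E_f$ and $\eta\in M^+$ put $\{\xi,\eta\}=\int_\xi\mathrm{Eis}(\eta)\in\R$. Hecke equivariance gives $\{u\xi,\eta\}=\{\xi,u\eta\}$ for $u\in\Q_f$. The classes in $T$ are carried by $e_P$, since the exponent $(\frac12,\frac12)$ does not occur on $e_Q$ or $e_B$. By Proposition \ref{eis}, the pairing is therefore rational and perfect on $T\times M^+$.

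Fix $0\ne\eta_0\in M^+$, and identify $T$ with $\Q_f$ so that $\{\,\cdot\,,\eta_0\}$ becomes the trace. Eisenstein series are orthogonal to cusp forms. So $\{\,\cdot\,,\eta_0\}$ kills the classes of $\omega_F$ and $\overline\omega_F$ for all conjugates of $F$. These classes span the summands $\Fil^1$ and $\overline{\Fil}{}^1$ that define the extension class. Hence the class of $E_f$ in $\Hom(H,\R/\Q)$ is
\begin{equation}\label{class}
[E_f](\xi\bmod T)=\{\xi,\eta_0\}\bmod\Q .
\end{equation}
By $\mathfrak c$-invariance it vanishes on $H^-$.

\subsection{Bianchi cycles}
For $x\in\Lambda_\R$ with $q(x)>0$, let $\mathbb D_x\subset\mathfrak H_2$ be the set of points whose positive plane contains $x$. It is the symmetric space of $\SO(x^\perp)\cong\SO(1,3)$. If $x=w+tl$ with $w\in W_\R$ positive definite, then
\begin{equation}\label{Dx}
\mathbb D_x=\{X+iy\,w/|w|:\ (w,X)=-t,\ y>0\},
\end{equation}
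the upper half space model of hyperbolic $3$-space. On it $(x,\widetilde Z)=iy|x|$. The lattice $\Lambda_0$ has metric covolume $\sqrt{2N}$. So for one of the two orientations of $\mathbb D_x$ we have
\begin{equation}\label{vol}
(x,\widetilde Z)^{-3}dZ\,\big|_{\mathbb D_x}=(2N)^{-1/2}|x|^{-3}\,d\mathrm{vol},
\end{equation}
where $d\mathrm{vol}$ is hyperbolic volume. By equivariance this holds for every $x$, and we use it to orient $\mathbb D_x$. The involution $\mathfrak c$ conjugates the form on the left, so it respects these orientations.

Let $\Lambda_{D,r}$ be the set of $x\in\Lambda^\vee$ with $q(x)=|D|/4N$ whose component in $W$ has $w_1\equiv r\bmod 2N$. Define a $\mathfrak c$-invariant locally finite cycle
$$\Xi_{D,r}=\sum_{x\in\Gamma\backslash\Lambda_{D,r}}(\Gamma_x\backslash\mathbb D_x)\otimes x^a .$$

\begin{prop}\label{vanish}
The form $\langle\mathrm{Eis}(\eta),x^a\rangle$ restricts to zero on $\mathbb D_x$.
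\end{prop}

\begin{proof}
By analytic continuation it suffices to treat each term of the series. So it suffices to show that $\langle\widetilde\eta,x^a\rangle$ vanishes on $\mathbb D_x$ for every real $x$ with $q(x)>0$. Let $Z\in\mathbb D_x$. After a real translation, which preserves $\widetilde\eta$, we may assume $Z=iY$.

The rotations of the negative plane $Y^\perp\subset W_\R$ fix the positive plane of $Z$ pointwise. They therefore fix $x$, and they fix the volume element of $\mathbb D_x$ at $Z$. On the other hand, they form the stabilizer of the root $z$ of $Y$ in $\mathrm{PSL}(2,\R)$. They act on $v(z)^{a+1}dz$ and on its conjugate by the nontrivial characters of weight $\pm2k$. Since $\Omega$ is equivariant, they act on the two summands of $\widetilde\eta$ at $Z$ by the same characters. So both summands pair to zero with an invariant vector.
\end{proof}

\begin{prop}\label{cap}
There is a compact rational cycle $\widehat\Xi_{D,r}$, homologous to $\Xi_{D,r}$ as a locally finite cycle, such that
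$$\int_{\widehat\Xi_{D,r}}\mathrm{Eis}(\eta)\equiv\pm h_{D,r}(\eta)\pmod\Q\qquad\text{for all }\eta\in M^+ .$$
The sign is independent of $D$, $r$ and $\eta$.
\end{prop}

\begin{proof}
The cusps of $\Gamma_x\backslash\mathbb D_x$ correspond to rational isotropic lines in $x^\perp$. By \eqref{Dx}, each cusp ends in a $2$-cycle contained in a single fibre of an open Siegel face. The second homology of such a fibre is $\Sym^{2a+2}$, which has no coinvariants. So the boundary of $\Xi_{D,r}$ bounds a rational chain $A$ in the open Siegel faces. Put $\widehat\Xi_{D,r}=\Xi_{D,r}-A$.

To integrate, truncate $\Xi_{D,r}$ at a large height and place $A$ at that height. The truncated part contributes zero by Proposition \ref{vanish}. As the height grows, $\mathrm{Eis}(\eta)$ approaches its constant term rapidly along $A$. By Proposition \ref{eis}, the integral is therefore $-\int_{A_l}\widetilde\eta$, where $A_l$ is the part of $A$ in the face of $l$.

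The boundary of $\Xi_{D,r}$ in this face comes from the vectors $x=w+tl$ in $\Lambda_{D,r}$, modulo $\Gamma_P$. Using $\iota\mathfrak c$ we may take $w$ positive definite. Then $w$ runs over the classes occurring in $\mathcal Z_{D,r}$, with weight $1/m_w$, and $t\in\Z$. For fixed $w$, the planes $(w,X)=-t$ together form the kernel $T_w$ of the character $(w,\cdot)$ of the torus over $z_w$. This kernel is Poincar\'e dual to $\pm d(w,X)$, with a sign that is constant on the connected cone of positive $w$. Since $(v-(v,X)l,x)=(v,w)$ and $d(w,X)\wedge(v\lrcorner\,dX)=(v,w)\,dX$, we get
\begin{equation}\label{torus}
\int_{T_w}\langle\Omega(v^{a+1}),x^a\rangle=\pm(v,w)^{a+1}.
\end{equation}
The dual of $\Omega$ identifies the second homology of the fibres with polynomials of degree at most $2k-2$. By \eqref{torus}, the fibrewise homology class of the boundary is then exactly $\pm\mathcal Z_{D,r}$.

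Write $\mathcal Z_{D,r}=\partial C$ with $C=\sum\gamma_i\otimes R_i$. Represent each $R_i$ by a $2$-cycle in the torus, and transport it along the path $\gamma_i$. Up to sign, the boundary of the resulting $3$-chain differs from that of $\Xi_{D,r}$ in this face by cycles that bound within fibres. Adding chains in fibres, we obtain a valid choice of $A_l$. The form $\widetilde\eta$ vanishes on fibres, so $\int_{A_l}\widetilde\eta=\pm\int_C\eta$.
\end{proof}

\subsection{Periods of the Saito--Kurokawa lift}
We still need the class of $\Xi_{D,r}$ in $H$, and the Hodge structure on $H$. Both come from the periods $\mathcal P_{D,r}=\int_{\Xi_{D,r}}\omega_F$. The methods here are classical. The first formula below is of the kind proved by Oda \cite{Oda}. The second is due to Kohnen and Skoruppa \cite{KS} for $N=1$, and we obtain it by restricting $F$ to hyperbolic $3$-space as Andrianov does \cite{An}. We include proofs because we need the constants up to $\Q^\times$ for every $N$.

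Write $\alpha\sim\beta$ if $\alpha$ is $\beta$ times a nonzero rational number that is the same for all conjugates of $f$. Let $d\mu$ be $|Y|^{-6}$ times the metric Lebesgue measure on $W_\C$, and put $\langle F,F\rangle=\int_S|F|^2|Y|^{2\kappa}d\mu$.

\begin{prop}\label{periods}
We have
$$\mathcal P_{D,r}\sim i^\kappa c(D,r)\frac{\langle F,F\rangle}{\langle\phi,\phi\rangle},\qquad\frac{\langle F,F\rangle}{\langle\phi,\phi\rangle}\sim\pi^{-\kappa}L(f,\tfrac32),$$
where the rational factor in the first formula is independent of $(D,r)$.
\end{prop}

\begin{proof}
The Jacobi form $\phi$ corresponds to a $\C[\Lambda^\vee/\Lambda]$-valued cusp form $\vec\phi$ of weight $\kappa-\frac12$ with coefficients $c(D,r)$. One has $\langle\vec\phi,\vec\phi\rangle\sim\sqrt N\langle\phi,\phi\rangle$ \cite[\S5]{EZ}. With $u=\mathrm{Im}\,\tau$, consider the theta kernel
$$\Theta(\tau,Z)=u^{3/2}\sum_{x\in\Lambda^\vee}\frac{(x,\widetilde Z)^\kappa}{|Y|^{2\kappa}}\exp\Big(2\pi iq(x)\overline\tau-2\pi u\frac{|(x,\widetilde Z)|^2}{|Y|^2}\Big)\,\mathfrak e_{x+\Lambda}.$$
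By \cite[Theorem 14.3]{Bor}, the lifting $\vartheta(\vec\phi)=\langle\vec\phi,\Theta(\cdot,Z)\rangle$ is a constant multiple of the Gritsenko lifting. To find the constant, apply Poisson summation along $\Z l$ and unfold as in that proof. With $\zeta=(w,Z)$, the coefficient $c(w)$ is multiplied by twice the sum over $d\ge1$ of
$$\int_\R\int_0^\infty u^{\kappa-1}\frac{(\overline\zeta+t)^\kappa}{|Y|^{2\kappa}}e^{-2\pi u|\zeta+t|^2/|Y|^2}e^{-2\pi idt}\,du\,dt=(-i)^\kappa d^{\kappa-1}e^{2\pi id\zeta}.$$
So $\vartheta(\vec\phi)\sim i^\kappa F$.

The adjoint is $\vartheta^*F=\int_SF\,\Theta\,|Y|^{2\kappa}d\mu$, which we unfold over the $\Gamma$-orbits of $x$. Isotropic $x$ contribute nothing, since $F$ is cuspidal. For $q(x)\neq0$, average the $\Gamma_x$-invariant holomorphic function $F(Z)(x,\widetilde Z)^\kappa$ over the real stabilizer of $x$ modulo $\Gamma_x$. The result is holomorphic and constant on real hypersurfaces, hence constant. If $q(x)<0$, it vanishes where $(x,\widetilde Z)=0$, so it is zero. If $q(x)>0$, it is the mean value over $\Gamma_x\backslash\mathbb D_x$.

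At distance $\varrho$ from $\mathbb D_x$ we have $|(x,\widetilde Z)|=|x||Y|\cosh\varrho$, and the normal volume element is $4\pi\sinh^2\varrho\cosh\varrho\,d\varrho$. The normal integral of the Gaussian is thus $e^{-2\pi u|x|^2}(2u|x|^2)^{-3/2}$. Together with \eqref{vol}, this shows that $\vartheta^*F$ is the holomorphic cusp form with coefficients $\frac12\sqrt N\,\mathcal P_{D,r}$.

By \S\ref{jacobi}, Jacobi cusp forms orthogonal to $\phi$ lift to forms orthogonal to $F$. So $\vartheta^*F$ is a multiple of $\vec\phi$. The first formula now follows from $\langle\vec\phi,\vartheta^*F\rangle\sim i^\kappa\langle F,F\rangle$.

For the second formula, fix a fundamental $D$ prime to $N$ with $c(D,r)\neq0$. The elements of $\Lambda_{D,r}$ are then primitive in $\Lambda^\vee$. By Eichler's criterion \cite[\S3]{GHS} they form one $\Gamma$-orbit, represented by a positive definite $w\in\Lambda_0^\vee$. The group $\Gamma_w$ is commensurable with the Bianchi group of $\Q(\sqrt D)$. By Humbert's formula its covolume is $\sim|D|^{1/2}L(\chi_D,2)$.

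The function $F(Z)(w,\widetilde Z)^\kappa$ is bounded on $\Gamma_w\backslash\mathbb D_w$. Its mean over the closed horosphere at height $y$ is
$$(iy|w|)^\kappa\sum_{m,d\ge1}d^{\kappa-1}c(mw)e^{-2\pi md|w|y}.$$
As $y\to0$ this tends to $i^\kappa(\kappa-1)!\,(2\pi)^{-\kappa}\sum_mc(mw)m^{-\kappa}$, by dominated convergence. Expanding horospheres equidistribute \cite{EM}, so the limit is the mean over $\Gamma_w\backslash\mathbb D_w$. Now \eqref{shimura}, \eqref{vol} and $|w|^2=|D|/2N$ give
$$\mathcal P_{D,r}\sim i^\kappa\pi^{-\kappa}c(D,r)L(f,\tfrac32).$$
Comparison with the first formula finishes the proof.
\end{proof}

Let $\beta_{D,r}\in H$ be the image of the $f$-component of $\widehat\Xi_{D,r}$. It depends only on $\Xi_{D,r}$, so it lies in the line $H^+$. An element of $H^+$ is determined by its pairings with the conjugates of $\omega_F$. So the first formula of Proposition \ref{periods} shows that there is a nonzero $\beta\in H^+$ with
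\begin{equation}\label{beta}
\beta_{D,r}=c(D,r)\,\beta\qquad\text{for all }(D,r).
\end{equation}

\begin{prop}\label{pure}
There is a $\Q_f$-linear isomorphism of Hodge structures $H\to M_f$ that sends $\beta$ to $\eta_0$ and $H^-$ to $M^-$.
\end{prop}

\begin{proof}
Write the intersection form of $H$ as the trace of an alternating $\Q_f$-bilinear form $\psi$. Choose $\beta'\in H^-$ with $\psi(\beta,\beta')=1$. Fix a real embedding of $\Q_f$, and let $\omega$ span the holomorphic line in the corresponding component of $H_\C$. Since $\mathfrak c$ exchanges this line with its conjugate, the line is spanned by $\beta+2it\beta'$ for a real number $t$. One computes
$$t=\frac{|\psi(\beta,\omega)|^2}{i\psi(\omega,\overline\omega)}.$$
Varying the embedding gives $t(H)\in(\Q_f\otimes\R)^\times$. Define $\eta_0'$ and $t(M_f)$ in the same way from $\eta_0$. It suffices to show that $t(H)=u\,t(M_f)$ with $u\in\Q_f^\times$, for then $\beta\mapsto\eta_0$, $\beta'\mapsto u^{-1}\eta_0'$ is the required map.

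We have $i\psi(\omega_F,\overline\omega_F)\sim\langle F,F\rangle$. Take $(D,r)$ with \eqref{wald} nonzero. Proposition \ref{periods} and \eqref{wald} give
\begin{equation}\label{tH}
t(H)\sim\frac{\langle F,F\rangle}{\langle\phi,\phi\rangle^2}\sim\frac{\pi^{-k-1}L(f,\frac32)\cdot\pi^{-k}|D|^{1/2}L(f\otimes\chi_D,\frac12)}{c(D,r)^2\,\langle f,f\rangle}.
\end{equation}
On the modular curve, $i\psi(\omega_f,\overline\omega_f)\sim\langle f,f\rangle$. Consider the rational modular symbols
$$\gamma_1=\{0,i\infty\}\otimes z^k,\qquad\gamma_2=\sum_{n\bmod|D|}\chi_D(n)\,\Big\{\frac n{|D|},i\infty\Big\}\otimes\Big(z-\frac n{|D|}\Big)^{k-1}.$$
The first makes sense because $k\le2k-2$. Both are $\iota$-anti-invariant, and
$$\int_{\gamma_1}\omega_f\sim i^{k+1}\pi^{-k-1}L(f,\tfrac32),\qquad\int_{\gamma_2}\omega_f\sim i^{k+1}\pi^{-k}|D|^{1/2}L(f\otimes\chi_D,\tfrac12).$$
By Manin--Drinfeld they define rational functionals on $M_f$. These are nonzero and vanish on $M^+$. So they are the traces of $\psi(u_1\eta_0,\cdot)$ and $\psi(u_2\eta_0,\cdot)$, with $u_1,u_2\in\Q_f^\times$. Hence \eqref{tH} reads $t(H)\sim c(D,r)^{-2}u_1u_2\,t(M_f)$.
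\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{hodge}(2)]
We have identified $T$ with $\Q_f$, and Proposition \ref{pure} identifies $H$ with $M_f$. This gives the exact sequence. Both $[E_f]$ and $h_{D,r}$ vanish on $M^-$, by \eqref{class} and Proposition \ref{minus}. For $u\in\Q_f$, formulas \eqref{beta} and \eqref{class} and Proposition \ref{cap} give, in $\R/\Q$,
$$[E_f]\big(c(D,r)\,u\eta_0\big)=[E_f](u\beta_{D,r})=\int_{\widehat\Xi_{D,r}}\mathrm{Eis}(u\eta_0)=\pm h_{D,r}(u\eta_0).$$
So $c(D,r)[E_f]=\pm h_{D,r}$. The sign does not depend on $(D,r)$, and we absorb it into the identification of $T$ with $\Q_f$.
\end{proof}

\end{document}
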